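\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{mathrsfs}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Co}[Th]{Corollary}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\spn}{span}

\title{A short proof of the Schur-Weyl duality for the automorphism group
of a ${\rm II}_1$-factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Schur-Weyl duality of Nessonov and Sinel'shchikov for the automorphism
group of the approximately finite dimensional (AFD) ${\rm II}_1$-factor is
proved by a short convexity argument. A separate argument extends it to all
${\rm II}_1$-factors.
\end{abstract}

\section{Introduction}

Consider a ${\rm II}_1$-factor $M$ with unit $I$, normalized trace $\tr$ and
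unitary group $U(M)$. We write $H=L^2(M,\tr)$, so that
$\langle x,y\rangle=\tr(y^*x)$ for $x,y\in M$, and we decompose
$H=\mathbb{C}I\oplus L_0$, where $L_0$ consists of the vectors of trace zero.
Each $\theta\in\Aut M$ extends to a unitary operator $\mathfrak{N}(\theta)$ on
$H$ that preserves both summands. For an element $\Ad u$ of the group $\Inn M$
of inner automorphisms we abbreviate
\[
\pi(u)=\mathfrak{N}(\Ad u),\qquad \pi(u)v=uvu^*,\qquad u\in U(M),\ v\in H.
\]

\begin{Th}\label{irreducible}
The group $\pi(U(M))$ acts irreducibly on $L_0$.
\end{Th}

Fix $k\ge1$. The space $H^{\otimes k}$ carries two commuting representations,
of $\Aut M$ and of the symmetric group $\mathfrak{S}_k$:
\[
\mathfrak{N}^{\otimes k}(\theta)=\mathfrak{N}(\theta)^{\otimes k},\qquad
\mathcal{P}(s)(v_1\otimes\cdots\otimes v_k)
=v_{s^{-1}(1)}\otimes\cdots\otimes v_{s^{-1}(k)}.
\]
A subscript $0$ indicates restriction to $L_0^{\otimes k}$. Our purpose is to
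give a short proof of the following statement, the main theorem of Nessonov and
Sinel'shchikov \cite{NS}.

\begin{Th}\label{main}
For the AFD ${\rm II}_1$-factor $M$,
\[
\mathfrak{N}_0^{\otimes k}(\Aut M)'=\mathfrak{N}_0^{\otimes k}(\Inn M)'
=\spn\mathcal{P}_0(\mathfrak{S}_k).
\]
\end{Th}

The only earlier proof we know of is that of \cite{NS}. It compresses the
representation to a tensor power of a Cartan subalgebra, proves that this
subspace is cyclic, and analyses the compression by means of Karabegov's theorem
on the differential of the map $[u_{ij}]\mapsto[|u_{ij}|^2]$. We replace all of
this by one observation: \emph{convex combinations of the operators $\pi(u)$ are
weak limits of such operators}. An operator that commutes with every
$\pi(u)^{\otimes k}$ therefore commutes with $T^{\otimes k}$ for every convex
combination $T$. This condition is polynomial and homogeneous in $T$, so it
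holds for every linear combination, and Theorem \ref{main} is reduced to the
case $k=1$.

Given a partition $\lambda$ of $k$, with irreducible character $\chi_\lambda$,
put
\[
P_0^\lambda=\frac{\dim\lambda}{k!}\sum_{s\in\mathfrak{S}_k}
\chi_\lambda(s)\mathcal{P}_0(s),
\]
and let $\mathcal{F}_0^\lambda$ be the representation of
$\Aut M\times\mathfrak{S}_k$ on the range of this projection.

\begin{Co}\label{components}
For the AFD factor $M$, each $\mathcal{F}_0^\lambda$ is irreducible, and no two
of them have quasi-equivalent restrictions to $\Aut M$.
\end{Co}

Let $\mathscr{I}_k\supset\mathfrak{S}_k$ be the \emph{symmetric inverse
semigroup}, whose elements are the partial bijections of $\{1,\ldots,k\}$. We
extend $\mathcal{P}$ to $\mathscr{I}_k$ as follows. Applied to
$v_1\otimes\cdots\otimes v_k$, the operator $\mathcal{P}(b)$ moves $v_i$ to
position $b(i)$ for $i\in\operatorname{dom}b$, fills the other positions with
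$I$, and multiplies the result by $\prod_{i\notin\operatorname{dom}b}\tr(v_i)$.

\begin{Th}\label{semigroup}
For the AFD factor $M$,
$\ \mathfrak{N}^{\otimes k}(\Aut M)'=\spn\mathcal{P}(\mathscr{I}_k)$.
\end{Th}

Next, let $H^{\otimes\infty}$ be the Hilbert space inductive limit of the spaces
$H^{\otimes n}$ under the maps $v\mapsto v\otimes I$. It carries the diagonal
representation $\mathfrak{N}^{\otimes\infty}$ of $\Aut M$ and the representation
$\mathcal{P}$ of the group $\mathfrak{S}_\infty$ of finitely supported
permutations.

\begin{Th}\label{infinite}
For the AFD factor $M$,
$\ \mathfrak{N}^{\otimes\infty}(\Aut M)'=\mathcal{P}(\mathfrak{S}_\infty)''$.
\end{Th}

All the statements above are due to \cite{NS}. The proof of Theorem \ref{main}
is contained in Sections \ref{s_irr} and \ref{s_main}. It uses only basic
properties of finite factors and the density theorems of von Neumann and
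Kaplansky \cite{Tak}. Theorems \ref{semigroup} and \ref{infinite} are deduced in
Sections \ref{s_semigroup} and \ref{s_infinite}. Section \ref{s_general}, on
which nothing earlier depends, contains an extension that we have not found in
the literature.

\begin{Th}\label{general}
Theorems \ref{main}, \ref{semigroup}, \ref{infinite} and Corollary
\ref{components} hold for every ${\rm II}_1$-factor.
\end{Th}

Several of our tools are borrowed. Passing from a group to its weak closure is
the semigroup method of Olshanski and Neretin \cite{Ol,Ner}; in \cite{NS} weak
limits serve to produce conditional expectations. The unitary $\sum u_ip_i$ of
Lemma \ref{convex} is the usual dilation of a mixture of inner automorphisms
(see \cite{KM}), and projections in a relative commutant play the same role in
the convex structures of Brown \cite{Br} and Atkinson \cite{At}. Lemma
\ref{classical} is the classical Schur-Weyl duality for a Hilbert space.
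Belti\c{t}\u{a} and Neeb \cite{BN} combine that duality with a density argument
to treat unitary groups of irreducibly represented $C^*$-algebras. The
reductions in Sections \ref{s_semigroup} and \ref{s_infinite} follow \cite{NS},
except for the proof of \eqref{degrees}.

\section{Proof of Theorem \ref{irreducible}}\label{s_irr}

\begin{Lm}\label{fixed}
Let $r_1,\ldots,r_d\in M$ be nonzero projections with sum $I$, and put
\[
A=\spn\{r_1,\ldots,r_d\},\qquad N=r_1Mr_1\oplus\cdots\oplus r_dMr_d.
\]
If $v\in H$ is fixed by $\pi(I-2e)$ for all projections $e\in N$, then $v\in A$.
\end{Lm}

\begin{proof}
The vector $v$ commutes with the projections of $N$, hence with all of $N$. Thus
$v=\sum_j r_jvr_j$, and the normal functional $x\mapsto\langle x,v\rangle$ is
tracial on each factor $r_jMr_j$. By uniqueness of the trace it is a multiple of
$\tr$ there, which means that $r_jvr_j\in\mathbb{C}r_j$.
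\end{proof}

Let $Q$ be an orthogonal projection on $L_0$ commuting with $\pi(U(M))$. For a
projection $p\in M$, $p\ne0,I$, put $p^\circ=p-\tr(p)I$. The vector $Qp^\circ$
is fixed by $\pi(u)$ whenever $u$ commutes with $p$. By Lemma \ref{fixed}, it
lies in $\spn\{p,I-p\}\cap L_0=\mathbb{C}p^\circ$. Hence
\[
Qp^\circ=c(p)\,p^\circ,\qquad\text{where } c(p)\in\{0,1\}
\text{ and } c(upu^*)=c(p)\text{ for }u\in U(M).
\]
If $p\le q$ are two such projections, then
$\langle p^\circ,q^\circ\rangle=\tr(p)(1-\tr(q))\ne0$, and so $c(p)=c(q)$. Any
two projections of $M$ become comparable after one of them is conjugated by a
unitary. Therefore $c$ is constant. The vectors $p^\circ$ span a dense subspace
of $L_0$, so $Q$ is $0$ or $1$. \qed

\section{Proof of Theorem \ref{main}}\label{s_main}

In this section $M$ is AFD, so it contains unital matrix subalgebras
$M_1\subset M_2\subset\cdots$ whose union is dense in $H$. We shall use the
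estimate, valid in any ${\rm II}_1$-factor,
\begin{equation}\label{continuity}
\|\pi(u)x-\pi(u')x\|_2\le2\|x\|\,\|u-u'\|_2,\qquad x\in M,\quad u,u'\in U(M).
\end{equation}

\subsection{The weak closure of $\pi(U(M))$}

\begin{Lm}\label{convex}
Let $u_1,\ldots,u_m\in U(M)$, and let $t_1,\ldots,t_m\ge0$ have sum $1$. Then
$T=\sum_it_i\pi(u_i)$ lies in the weak operator closure of $\pi(U(M))$.
\end{Lm}

\begin{proof}
Every unitary of $M$ is a $\|\cdot\|_2$-limit of unitaries from $\bigcup_nM_n$
(approximate its logarithm). By \eqref{continuity}, we may thus assume that
$u_1,\ldots,u_m\in M_n$ for all large $n$.

For such $n$ write $M=M_n\otimes(M_n'\cap M)$. The second factor is of type
${\rm II}_1$, so it contains projections $p_1,\ldots,p_m$ with sum $I$ and
$\tr(p_i)=t_i$. The element $w_n=\sum_iu_ip_i$ is unitary, and for $x,y\in M_n$
\[
\langle\pi(w_n)x,y\rangle=\sum_i\tr(y^*u_ixu_i^*\,p_i)
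=\sum_it_i\tr(y^*u_ixu_i^*)=\langle Tx,y\rangle.
\]
Since $\|\pi(w_n)\|=1$ and $\bigcup_nM_n$ is dense in $H$, we get
$\pi(w_n)\to T$ weakly.
\end{proof}

\subsection{From convex combinations to arbitrary operators}

\begin{Prop}\label{all}
If a bounded operator $B$ on $H^{\otimes k}$ commutes with $\pi(u)^{\otimes k}$
for all $u\in U(M)$, then it commutes with $T^{\otimes k}$ for all
$T\in\mathbb{C}\oplus\mathcal{B}(L_0)$.
\end{Prop}

\begin{proof}
The map $T\mapsto T^{\otimes k}$ is weakly continuous on bounded sets, because
the matrix coefficients of $T^{\otimes k}$ at elementary tensors are products of
matrix coefficients of $T$. Hence, by Lemma \ref{convex}, for any
$u_1,\ldots,u_m\in U(M)$ the commutator
\[
F(t_1,\ldots,t_m)=\Big[B,\Big(\sum_it_i\pi(u_i)\Big)^{\otimes k}\Big]
\]
vanishes when $t_i\ge0$ and $\sum t_i=1$. But $F$ is a homogeneous polynomial
with operator coefficients. So it vanishes on $[0,\infty)^m$, and therefore on
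$\mathbb{C}^m$. Thus $B$ commutes with $T^{\otimes k}$ for all $T$ in the unital
$*$-algebra $\mathcal{A}=\spn\pi(U(M))$. By Kaplansky's density theorem and the
same continuity, this remains true for all $T\in\mathcal{A}''$.

By Theorem \ref{irreducible}, $\mathcal{A}$ acts irreducibly on both
$\mathbb{C}I$ and $L_0$. These spaces have different dimensions, so
$\mathcal{A}'=\mathbb{C}\oplus\mathbb{C}$ and
$\mathcal{A}''=\mathbb{C}\oplus\mathcal{B}(L_0)$.
\end{proof}

\subsection{The commutant of $\mathfrak{N}_0^{\otimes k}(\Inn M)$}

For completeness we include the standard proof of the classical duality.

\begin{Lm}\label{classical}
A bounded operator $B$ on $L_0^{\otimes k}$ that commutes with $T^{\otimes k}$
for all $T\in\mathcal{B}(L_0)$ belongs to $\spn\mathcal{P}_0(\mathfrak{S}_k)$.
\end{Lm}

\begin{proof}
Take distinct vectors $\xi_1,\ldots,\xi_k$ from an orthonormal basis of $L_0$
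and put $\xi=\xi_1\otimes\cdots\otimes\xi_k$. Let $D\xi_i=\alpha_i\xi_i$, where
$\alpha_1,\ldots,\alpha_k$ are distinct primes, and let $D$ annihilate the other
basis vectors. The eigenspace of $D^{\otimes k}$ for the eigenvalue
$\alpha_1\cdots\alpha_k$ is spanned by the vectors $\mathcal{P}_0(s)\xi$, and
$B$ preserves it. So $B\xi=C\xi$ for some
$C\in\spn\mathcal{P}_0(\mathfrak{S}_k)$. Then
$(B-C)T^{\otimes k}\xi=T^{\otimes k}(B-C)\xi=0$ for every $T$. All elementary
tensors have the form $T^{\otimes k}\xi$, whence $B=C$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Evidently
\[
\spn\mathcal{P}_0(\mathfrak{S}_k)\subset\mathfrak{N}_0^{\otimes k}(\Aut M)'
\subset\mathfrak{N}_0^{\otimes k}(\Inn M)'.
\]
Take $B$ in the last algebra and extend it by zero to $H^{\otimes k}$.
Proposition \ref{all} shows that $B$ satisfies the hypothesis of Lemma
\ref{classical}, so $B\in\spn\mathcal{P}_0(\mathfrak{S}_k)$.
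\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{components}]
The vectors $\mathcal{P}_0(s)\xi$ above are linearly independent. So Theorem
\ref{main} identifies $\mathfrak{N}_0^{\otimes k}(\Aut M)'$ with the group
algebra $\mathbb{C}[\mathfrak{S}_k]$, and the $P_0^\lambda$ are the minimal
projections of its centre $Z$. Now $Z$ is the commutant of the action of
$\Aut M\times\mathfrak{S}_k$, which gives irreducibility. It is also the centre
of $\mathfrak{N}_0^{\otimes k}(\Aut M)''$, so the representations of $\Aut M$ on
the ranges of different $P_0^\lambda$ are disjoint.
\end{proof}

\section{The duality between $\Aut M$ and the symmetric inverse semigroup}
\label{s_semigroup}

We prove Theorem \ref{semigroup}. Automorphisms preserve $I$ and $\tr$, so the
algebra $\mathcal{C}=\spn\mathcal{P}(\mathscr{I}_k)$ commutes with
$\mathfrak{N}^{\otimes k}(\Aut M)$. It is generated by the permutations and by
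the projections $E_i$ that replace the $i$-th factor $v_i$ with $\tr(v_i)I$. For
$S\subset\{1,\ldots,k\}$ put
\[
P_S=\prod_{i\in S}(1-E_i)\prod_{i\notin S}E_i\in\mathcal{C}.
\]
These projections have sum $1$, and
$\mathcal{P}(s)P_S\mathcal{P}(s)^{-1}=P_{s(S)}$ for $s\in\mathfrak{S}_k$. The
range of $P_S$ is a copy of $L_0^{\otimes|S|}$, where
$L_0^{\otimes0}=\mathbb{C}$.

Let $B\in\mathfrak{N}^{\otimes k}(\Aut M)'$. By Proposition \ref{all}, $B$
commutes with $(1\oplus2)^{\otimes k}=\sum_S2^{|S|}P_S$. Hence
\begin{equation}\label{degrees}
P_SBP_{S'}=0\qquad\text{if }|S|\ne|S'|.
\end{equation}
If $|S|=|S'|=m$, put $X=\{1,\ldots,m\}$ and choose permutations with $s(X)=S$,
$s'(X)=S'$. Then $\mathcal{P}(s)^{-1}P_SBP_{S'}\mathcal{P}(s')$ is an operator
on $P_XH^{\otimes k}\cong L_0^{\otimes m}$ commuting with $\Aut M$. By Theorem
\ref{main} (or trivially, if $m=0$), it is a linear combination of the operators
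$\mathcal{P}(t)P_X$ with $t\in\mathfrak{S}_m$. Thus every block $P_SBP_{S'}$
belongs to $\mathcal{C}$, and so does $B$. \qed

\section{The duality between $\Aut M$ and the infinite symmetric group}
\label{s_infinite}

We prove Theorem \ref{infinite}. The algebra
$\mathcal{W}=\mathcal{P}(\mathfrak{S}_\infty)''$ commutes with
$\mathfrak{N}^{\otimes\infty}(\Aut M)$. Define $E_i$ on $H^{\otimes\infty}$ as
before. For elementary tensors $v,w\in H^{\otimes n}$ and $i\le n<l$, the
transposition $(i\;l)$ satisfies
\[
\langle\mathcal{P}((i\;l))v,w\rangle
=\langle v_i,I\rangle\langle I,w_i\rangle\prod_{j\ne i}\langle v_j,w_j\rangle
=\langle E_iv,w\rangle.
\]
So $\mathcal{P}((i\;l))\to E_i$ weakly as $l\to\infty$, and
$E_i\in\mathcal{W}$. The projection $Q_n$ onto $H^{\otimes n}$ is the strong
limit of $E_{n+1}\cdots E_l$, so $Q_n\in\mathcal{W}$ as well.

Let $B\in\mathfrak{N}^{\otimes\infty}(\Aut M)'$. Then $Q_nBQ_n$, viewed on
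$H^{\otimes n}$, commutes with $\mathfrak{N}^{\otimes n}(\Aut M)$. By Theorem
\ref{semigroup}, it is a polynomial in the operators $\mathcal{P}(s)Q_n$ and
$E_iQ_n$, where $s\in\mathfrak{S}_n$ and $i\le n$. Hence
$Q_nBQ_n\in\mathcal{W}$. Since $Q_nBQ_n\to B$ strongly, $B\in\mathcal{W}$. \qed

\section{The duality for an arbitrary ${\rm II}_1$-factor}\label{s_general}

Now let $M$ be any ${\rm II}_1$-factor. Lemma \ref{convex} is no longer
available, and we imitate the proof of Lemma \ref{classical} inside $\Inn M$.
Choose projections $p_1,q_1,\ldots,p_k,q_k$ of trace $1/(2k)$ with sum $I$, and
put
\[
e_i=p_i+q_i,\qquad x_i=p_i-q_i,\qquad
\zeta=x_1\otimes\cdots\otimes x_k\in L_0^{\otimes k}.
\]

\subsection{Fixed vectors in tensor powers}

\begin{Lm}\label{fixed_tensor}
Let $A$ and $N$ be as in Lemma \ref{fixed}. If $\eta\in H^{\otimes l}$ is fixed
by $\pi(u)^{\otimes l}$ for all $u\in U(N)$, then $\eta\in A^{\otimes l}$.
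\end{Lm}

\begin{proof}
Fix $i\le l$, and write $T_{(i)}$ for an operator $T\in\mathcal{B}(H)$ acting in
the $i$-th factor. There is a unique positive trace class operator $\rho$ on $H$
with $\operatorname{Tr}(\rho T)=\langle T_{(i)}\eta,\eta\rangle$ for all $T$,
and it commutes with $\pi(U(N))$. An eigenspace $V$ of $\rho$ for a nonzero
eigenvalue is therefore finite dimensional and $\pi(U(N))$-invariant.

For projections $e\in N$, \eqref{continuity} shows that $\pi(I-2e)\to1$ strongly
as $\tr(e)\to0$. On $V$ the convergence is in norm. A unitary involution at
distance less than $2$ from the identity equals the identity, so
$\pi(I-2e)|_V=1$ whenever $\tr(e)$ is small enough. Every projection in $N$ is a
finite orthogonal sum of such projections, and $I-2(e+f)=(I-2e)(I-2f)$ when
$ef=0$. Hence Lemma \ref{fixed} gives $V\subset A$.

Let $R$ be the projection onto $A^\perp$. We have shown that $\rho R=0$, so
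$\|R_{(i)}\eta\|^2=\operatorname{Tr}(\rho R)=0$. This holds for all $i$, and the
claim follows.
\end{proof}

\subsection{The cyclicity of $\zeta$}

We use Lyapunov's convexity theorem \cite[Theorem 5.5]{Ru}: the range of a
non-atomic countably additive measure with values in $\mathbb{R}^d$ is convex.

\begin{Lm}\label{cyclic}
The closed linear span $\mathcal{H}$ of
$\{\pi(u)^{\otimes k}\zeta:u\in U(M)\}$ equals $L_0^{\otimes k}$.
\end{Lm}

\begin{proof}
Conjugating by $u=\sum u_i$ with $u_i\in U(e_iMe_i)$ moves the $x_i$
independently. By Theorem \ref{irreducible} for the factors $e_iMe_i$, the space
$\mathcal{H}$ contains $z_1\otimes\cdots\otimes z_k$ for all
$z_i\in e_iMe_i\cap L_0$. If $g_1,\ldots,g_k$ are pairwise orthogonal
projections of trace at most $1/k$, a single unitary conjugates each $g_i$ to a
subprojection of $e_i$. For such $g_i$ we conclude that
\begin{equation}\label{disjoint}
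z_1\otimes\cdots\otimes z_k\in\mathcal{H}\qquad
\text{whenever } z_i\in g_iMg_i\cap L_0.
\end{equation}

It suffices to show that $y=y_1\otimes\cdots\otimes y_k\in\mathcal{H}$ for all
$y_i\in M\cap L_0$ with $\|y_i\|\le1$. Fix $n\ge2k$ and a unital copy of
$L^\infty[0,1]$ in $M$ on which $\tr$ is the Lebesgue integral. On its
projections, $f\mapsto(\tr(f),\tr(fy_1),\ldots,\tr(fy_k))$ is an absolutely
continuous vector measure. Repeated application of Lyapunov's theorem yields
projections $f_1,\ldots,f_n$ with sum $I$ such that $\tr(f_a)=1/n$ and
$\tr(f_ay_i)=0$ for all $a$ and $i$. In particular, $f_ay_if_b\in L_0$ for all
$a,b,i$. Consider the orthogonal expansion
\[
y=\sum_{a_1,b_1,\ldots,a_k,b_k}
f_{a_1}y_1f_{b_1}\otimes\cdots\otimes f_{a_k}y_kf_{b_k}.
\]
A term for which the sets $\{a_i,b_i\}$ are pairwise disjoint lies in
$\mathcal{H}$, by \eqref{disjoint} with $g_i=f_{a_i}\vee f_{b_i}$.

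To bound the other terms, note that each row and each column of the matrix
$\big(\|f_ay_jf_b\|_2^2\big)_{a,b}$ has sum at most $1/n$. So all its entries
add up to at most $1$, and those for which $\{a,b\}$ meets a given set
$\{a_i,b_i\}$ add up to at most $4/n$. Summing over the pairs $i<j$, we obtain
$\operatorname{dist}(y,\mathcal{H})^2\le\binom k2\frac4n$. Now let $n\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{general}}

Let $0\le l\le k$, and let $B\colon L_0^{\otimes k}\to L_0^{\otimes l}$ be a
bounded operator intertwining the actions of $\Inn M$. Take $A$ and $N$
associated with the projections $p_1,q_1,\ldots,p_k,q_k$. The group $U(N)$ fixes
$\zeta$, hence also $B\zeta$. By Lemma \ref{fixed_tensor},
$B\zeta\in A^{\otimes l}$. Expand $B\zeta$ in tensor monomials in the basis
$e_1,x_1,\ldots,e_k,x_k$ of $A$.

For each $i$ there is an inner automorphism that exchanges $p_i$ with $q_i$ and
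fixes the other $p_j,q_j$. It changes the sign of $x_i$ and fixes the remaining
basis vectors. It also changes the sign of $\zeta$, and so of $B\zeta$.
Consequently every monomial occurring in $B\zeta$ contains each of
$x_1,\ldots,x_k$. If $l<k$, this forces $B\zeta=0$. If $l=k$, it gives
$B\zeta=C\zeta$ for some $C\in\spn\mathcal{P}_0(\mathfrak{S}_k)$. By Lemma
\ref{cyclic}, $B=0$ in the first case and $B=C$ in the second.

The case $l=k$ is Theorem \ref{main} for $M$. Since $k$ is arbitrary, the case
$l<k$, applied to a block or to its adjoint, gives \eqref{degrees}. The proofs
of Corollary \ref{components} and of Theorems \ref{semigroup} and \ref{infinite}
use the AFD hypothesis only through these two facts, so they apply to $M$
unchanged. \qed

\end{document}
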